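\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\flt}{\operatorname{Flt}}
\DeclareMathOperator{\arcsinh}{arcsinh}

\title{Empty simplices of large width: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doolittle, Katth\"an, Nill and Santos showed that a certain family of circulant simplices contains empty $d$-simplices of lattice width asymptotic to $d/\arcsinh(1)\simeq 1.1346\,d$. We give a short proof of their theorem, for the same range of parameters:
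\begin{itemize}
\item The width follows from one chain of inequalities, based on skew-symmetry.
\item Emptiness follows by taking fractional parts, which turns a lattice point into a cyclic solution of a Fibonacci-type inequality.
\end{itemize}
No determinant, facet description or polyhedral subdivision is needed.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

A simplex with vertices in a lattice $\Lambda$ is \emph{empty} if it contains no further point of $\Lambda$. The \emph{width} of a convex body $K$ is the least length of an interval $f(K)$, where $f$ ranges over the nonzero functionals of the dual lattice. By the \emph{flatness theorem}~\cite{Khinchine}, $d$-dimensional convex bodies without interior lattice points have width bounded in terms of $d$. We write $\flt(d)$ for the best such bound, and $\flt_e(d)$ for the largest width of an empty $d$-simplex.

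Wide empty simplices are not easy to find. White~\cite{White} proved that $\flt_e(3)=1$, and Haase and Ziegler~\cite{HZ} found an empty $4$-simplex of width four. Kantor~\cite{Kantor} showed that $\flt_e$ is unbounded, and Seb\H{o}~\cite{Sebo} gave examples of width at least $d-2$ in dimension $d$. The first empty simplices whose width exceeds their dimension are due to Doolittle, Katth\"an, Nill and Santos~\cite{DKNS}. This note is about their main theorem.

\subsection*{Main result}
Let $d\ge2$ and $m\ge1$ be integers, and let $e_0,\dots,e_d$ be the standard basis of $\R^{d+1}$, with indices read modulo $d+1$. The \emph{circulant simplex} $S(d,m)$ is
\[
S(d,m):=\conv\bigl(v^{(0)},\dots,v^{(d)}\bigr),
\qquad
v^{(i)}:=e_i+m(e_{i+1}-e_{i-1}).
\]
It lies in the hyperplane $\sum_i x_i=1$, whose integer points form the ambient (affine) lattice. For even $d$, let $m_0(d)$ be the unique positive root of
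\begin{equation}
\label{eq:m0}
m^{d-1}=\sum_{i=0}^{d/2-1}\binom{d-1-i}{i}m^{2i}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{DKNS}}]
\label{thm:main}
If $d\ge4$ is even and $1\le m\le\lfloor m_0(d)\rfloor$, then $S(d,m)$ is an empty $d$-simplex of width $2m$. Consequently,
\[
\lim_{d\to\infty}\frac{\flt_e(d)}{d}\ \ge\ \lim_{\substack{d\to\infty\\ d\text{ even}}}\frac{2m_0(d)}{d}
=\frac1{\arcsinh(1)}=\frac1{\ln(1+\sqrt2)}\simeq1.1346.
\]
\end{theorem}

We prove this theorem without assuming any result of~\cite{DKNS}. Beyond finiteness of $\flt_e(d)$, the only outside input is an inequality of Codenotti and Santos~\cite{CS}. It serves solely to show that the leftmost limit exists in $\R\cup\{\infty\}$, and it is not needed for the bound on the $\liminf$.

\subsection*{Discussion and questions}

\subsubsection*{What is simpler}
The hard part of Theorem~\ref{thm:main} is emptiness. Its proof in \cite[Sections 4.3 and 4.4]{DKNS} inverts the vertex matrix by means of continuant determinants and establishes sign and monotonicity properties of the resulting facet normals. It then encloses $S(d,m)$ in a Minkowski sum, locates the lattice points of that sum with a unimodular fan, and separates them from $S(d,m)$. The proof of Theorem~\ref{thm:empty} below replaces all of this by one rounding step and two one-line inductions.

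The width is computed in \cite[Section 4.2]{DKNS} by a case analysis around a run of minimal entries of the functional. The proof of Theorem~\ref{thm:width} has no cases.

\subsubsection*{What is borrowed}
The simplices, the threshold $m_0(d)$ and its relation to Fibonacci polynomials all come from~\cite{DKNS}. So do the ideas in Sections~\ref{sec:asymptotics} and~\ref{sec:all}, which are included for completeness. Fractional parts are a classical tool for empty simplices (see \cite{White,Sebo}), and our rounding step can be seen as an arithmetic counterpart of \cite[Lemma 4.10(2)]{DKNS}. Following vanishing barycentric coordinates around a cycle, as we do at the end of the emptiness proof, is in the spirit of \cite[Lemma 8.1]{CS}, which generalizes Seb\H{o}'s construction.

\subsubsection*{Asymptotics}
Mayrhofer, Schade and Weltge~\cite{MSW} proved $\flt(d)\ge 2d-O(\sqrt d)$ with other cyclically symmetric simplices, whose vertices are not required to be lattice points. A recent preprint of Wang and Xue~\cite{WX} gives $\flt(d)<2d$, which places the limit of $\flt_e(d)/d$ between $1/\arcsinh(1)$ and $2$. One source of candidates for a better lower bound is the following. Let $B$ be a skew-symmetric integer matrix of order $d+1$ whose kernel is spanned by $(1,\dots,1)$. The proof of Theorem~\ref{thm:width} shows that the columns of $I+mB$ span a simplex of width at least $2m$.

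\begin{question}
Can such a simplex be empty for some $m>m_0(d)$?
\end{question}

\subsection*{Organization of the paper}
Section~\ref{sec:fibonacci} expresses the threshold $m_0(d)$ through Fibonacci polynomials. Section~\ref{sec:circulant} treats width, emptiness and asymptotics, in this order, and ends with the proof of Theorem~\ref{thm:main}.

\section{Preliminaries on Fibonacci polynomials}
\label{sec:fibonacci}

The \emph{Fibonacci polynomials} are defined by $F_0=0$, $F_1=1$ and
\[
F_{k}(z)=zF_{k-1}(z)+F_{k-2}(z)\qquad(k\ge2).
\]
They have two standard closed forms (see, e.g., \cite{HB}):
\begin{equation}
\label{eq:closed}
F_k(z)=\sum_{0\le 2i<k}\binom{k-1-i}{i}z^{k-1-2i},
\qquad
F_k(2\sinh\alpha)=\frac{e^{k\alpha}-(-1)^ke^{-k\alpha}}{2\cosh\alpha}.
\end{equation}
Both hold for $k=0,1$ and satisfy the recurrence. For the first this is Pascal's rule, and for the second it holds because $e^\alpha$ and $-e^{-\alpha}$ are the roots of $X^2=2\sinh(\alpha)X+1$. After division by $m^{d-1}$, equation~\eqref{eq:m0} reads $F_d(1/m)=1$.

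\begin{lemma}
\label{lemma:m0}
Let $d\ge4$ be even. Then \eqref{eq:m0} has a unique positive root $m_0(d)$, and:
\begin{enumerate}
\item $m_0(d)\ge d/2$.
\item $F_d(1/m)>1$ for every integer $m$ with $1\le m\le\lfloor m_0(d)\rfloor$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:closed}, $F_d(z)$ has nonnegative coefficients and its lowest term is $\frac d2z$. So it increases strictly from $0$ to $\infty$ on $[0,\infty)$, and $F_d(2/d)\ge1$. This gives existence, uniqueness and part~(1). An integer root of \eqref{eq:m0} divides the constant term $1$, so $m_0(d)\ge2$ is not an integer. Hence $m<m_0(d)$ in part~(2), and $F_d(1/m)>1$.
\end{proof}

\section{Circulant simplices}
\label{sec:circulant}

The point $x=\sum_i\lambda_iv^{(i)}$ has coordinates
\begin{equation}
\label{eq:coordinates}
x_i=\lambda_i+m\lambda_{i-1}-m\lambda_{i+1}.
\end{equation}
Thus $\sum_i\lambda_ix_i=\sum_i\lambda_i^2$, so the $v^{(i)}$ are linearly independent and $S(d,m)$ is indeed a $d$-simplex. The nonzero lattice functionals on its hyperplane are given by the non-constant vectors $w\in\Z^{d+1}$.

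\subsection{Width of \texorpdfstring{$S(d,m)$}{S(d,m)}}

\begin{theorem}
\label{thm:width}
If $d$ is even, then $S(d,m)$ has width $2m$.
\end{theorem}

\begin{proof}
A coordinate functional maps $S(d,m)$ onto $[-m,m]$. Now let $w\in\Z^{d+1}$ be non-constant, and let $[c-r,c+r]$ be the image of $S(d,m)$ under $w$. The integers $\delta_i:=w_{i+1}-w_{i-1}$ are not all zero, because $d+1$ is odd. They satisfy
\[
\langle w,v^{(i)}\rangle=w_i+m\delta_i,
\qquad
\sum_i\delta_i=0,
\qquad
\sum_i\delta_iw_i=0.
\]
Therefore
\[
r\sum_i|\delta_i|\ \ge\ \sum_i\delta_i\bigl(\langle w,v^{(i)}\rangle-c\bigr)\ =\ m\sum_i\delta_i^2\ \ge\ m\sum_i|\delta_i|,
\]
and so $2r\ge2m$.
\end{proof}

\subsection{Emptiness of \texorpdfstring{$S(d,m)$}{S(d,m)}}

\begin{theorem}
\label{thm:empty}
If $F_d(1/m)>1$, then $S(d,m)$ is empty.
\end{theorem}

\begin{proof}
Let $x=\sum_i\lambda_iv^{(i)}$ be a lattice point, with $\lambda_i\ge0$ and $\sum_i\lambda_i=1$. Let $t_i\in[0,1)$ be the fractional part of $m\lambda_i$, so that $t_i\le m\lambda_i$. By \eqref{eq:coordinates}, the numbers
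\[
\lambda_i+t_{i-1}-t_{i+1}\qquad(i=0,\dots,d)
\]
are integers. Each is greater than $-1$, and their sum is $1$. So one of them is $1$ and the others are $0$. By cyclic symmetry we may assume that the exception is $i=0$. Then
\begin{equation}
\label{eq:key}
t_{i+1}\ =\ t_{i-1}+\lambda_i\ \ge\ t_{i-1}+\frac{t_i}{m}\qquad(i=1,\dots,d).
\end{equation}

Starting from $t_1\ge0$ and $t_2\ge t_0$, induction with \eqref{eq:key} gives $t_{i+1}\ge F_i(1/m)\,t_0$ for $i=0,\dots,d$. But $t_{d+1}=t_0$ and $F_d(1/m)>1$, so $t_{d+1}=0$.

Now run through \eqref{eq:key} backwards: $t_{i+1}=0$ forces $\lambda_i=0$, and hence $t_i=0$. Thus $\lambda_d=\dots=\lambda_1=0$, and $x$ is the vertex $v^{(0)}$.
\end{proof}

\begin{example}
Since $F_4(1/2)=9/8$, the simplex $S(4,2)$ is empty of width $4$. The two lowest terms of $F_{16}$ give $F_{16}(1/9)>8/9+84/9^3=732/729$, so $S(16,9)$ is an empty $16$-simplex of width $18$.
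\end{example}

\begin{remark}
The converse of Theorem~\ref{thm:empty}, proved for even $d$ in \cite[Theorem 4.9]{DKNS}, comes from the same recurrence. Abbreviate $F_k=F_k(1/m)$ and suppose $F_d\le1$. Put $\lambda_0=F_{d+1}$, $\lambda_1=1-F_d$ and $\lambda_{i+1}=\lambda_{i-1}+\lambda_i/m$ for $i=1,\dots,d$. These numbers are nonnegative, and $\lambda_{d+1}=F_d\lambda_0+F_{d+1}\lambda_1=\lambda_0$. By \eqref{eq:coordinates}, $\sum_{i=0}^d\lambda_iv^{(i)}=\bigl(\sum_{i=0}^d\lambda_i\bigr)e_0$. Hence $S(d,m)$ contains $e_0$, which is not a vertex.
\end{remark}

\subsection{Asymptotics of \texorpdfstring{$m_0(d)$}{m0(d)}}
\label{sec:asymptotics}

\begin{proposition}
\label{prop:asymptotics}
As $d\to\infty$ through even values, $2m_0(d)/d\to1/\arcsinh(1)$.
\end{proposition}

\begin{proof}
Define $\alpha_0>0$ by $2\sinh\alpha_0=1/m_0(d)$. By \eqref{eq:closed}, the equation $F_d(1/m_0(d))=1$ becomes $\sinh(d\alpha_0)=\cosh\alpha_0$. Lemma~\ref{lemma:m0}(1) shows that $\alpha_0\to0$, so
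\[
\frac{d}{2m_0(d)}=d\sinh\alpha_0=\frac{\sinh\alpha_0}{\alpha_0}\,\arcsinh(\cosh\alpha_0)\longrightarrow\arcsinh(1).\qedhere
\]
\end{proof}

\subsection{From even dimensions to all dimensions}
\label{sec:all}

Odd dimensions are handled by the pyramid construction of \cite[Theorem 1.2]{DKNS}, which we recall with its proof.

\begin{lemma}
\label{lemma:monotone}
$\flt_e(d+1)\ge\flt_e(d)$ for every $d\ge2$.
\end{lemma}

\begin{proof}
Let $\Delta=\conv(0,p_1,\dots,p_d)$ be empty with respect to $\Z^d$ and of width $h=\flt_e(d)$. Let $s$ be the linear functional equal to $1$ on all $p_i$. Among the lattice points of the open cone $C=\sum_i\R_{>0}\,p_i$, choose $p$ with $s(p)$ minimal. As $C$ contains no vertex of $\Delta$, emptiness gives $s(p)>1$.

Consider the pyramid with base $\Delta\times\{0\}$ and apex $(p,h)$. A lattice point of it at height strictly between $0$ and $h$ would project to a lattice point $(1-\theta)q+\theta p$, with $q\in\Delta$ and $0<\theta<1$. That point lies in $C$ and has a smaller value of $s$ than $p$, which is impossible. So the pyramid is an empty $(d+1)$-simplex. Its width is at least $h$, since a nonzero lattice functional is either non-constant on the base or a nonzero integer multiple of the height.
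\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is the combination of Lemma~\ref{lemma:m0}(2) with Theorems~\ref{thm:width} and~\ref{thm:empty}. Together with Lemma~\ref{lemma:monotone}, it gives
\[
\flt_e(d+1)\ge\flt_e(d)\ge2\lfloor m_0(d)\rfloor\qquad\text{for even }d\ge4.
\]
So $\liminf_{d\to\infty}\flt_e(d)/d\ge1/\arcsinh(1)$, by Proposition~\ref{prop:asymptotics}.

It remains to see that this $\liminf$ is a limit. By \cite[Theorem 1.8]{CS}, $\flt_e(kn)\ge(k-3)\flt_e(n)$ for all positive integers $k$ and $n$. With Lemma~\ref{lemma:monotone} this yields $\flt_e(d)\ge(\lfloor d/n\rfloor-3)\flt_e(n)$ for $d\ge n\ge2$. Hence the $\liminf$ is at least $\flt_e(n)/n$ for every $n\ge2$, and so it equals the $\limsup$.
\end{proof}

\end{document}
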